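\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OA}{\bar{\mathcal{A}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\form}[2]{\langle #1|#2\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Lie quotients of $3$-transposition algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
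\noindent
A class of $3$-transpositions defines an algebra over $\F_2$. Cuypers, Horn,
in 't panhuis and Shpectorov found the simple Lie algebras that come from
these algebras. We determine the largest Lie quotient for every finite
$3$-transposition group. For $\SU_n(2)$ with $n=5$ or $n\geq7$ it is the
semidirect product of $\su_n(2)$ and a Heisenberg algebra, of dimension
$n^2+2\binom n3$.
\end{abstract}

\section{Introduction}

A conjugacy class $D$ of involutions generating a group $G$ is a class of
{\em $3$-transpositions} if no product of two of its members has order greater
than $3$. Its {\em Fischer space}, also denoted by $D$, has the members of $D$
as points and the triples $\{d,e,d^e\}$ with $de\neq ed$ as lines. Two meeting
lines span a dual affine plane of order $2$ or an affine plane of order $3$.

Cuypers, Horn, in 't panhuis and Shpectorov \cite{chps} made the $\F_2$-space
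with basis $D$ into an algebra $\A=\A(D)$. Identify finite subsets of $D$ with
their sums. If $d$ and $e$ do not commute, then $d*e$ is the line through them
and $\form de=1$; otherwise $d*e=0$ and $\form de=0$. The radical $\V$ of this
form is an ideal, and $\OA=\A/\V$. A quotient of $\A$ is a Lie algebra exactly
when all affine planes map to zero \cite[Proposition 2.9]{chps}. So $\A$ has a
largest Lie quotient $\LL=\LL(D)$. If there are no affine planes, then $\LL=\A$
and there is nothing to determine; for such spaces see \cite{cuy}.

Write $d\tau e$ if $d$ and $e$ commute with the same points. The main theorem
of \cite{chps} lists the finite classes with trivial $\tau$ for which $\OA$ is
a simple Lie algebra. The algebra $\LL$ can be much larger than $\OA$, and,
unlike $\OA$, it changes when $\tau$ is factored out. In \cite{chps} its
dimension is found by computer for some small groups with trivial $\tau$,
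including $\SU_n(2)$ for $n\leq10$. De Medts and Stout \cite{ds} later studied
the annihilator and the gradings of $\A$. We know of no earlier general
description of $\LL$. Here we give one for all finite $D$.

We need some unitary Fischer spaces. Let $\F_4=\{0,1,\omega,\bar\omega\}$, and
let $U=\F_4^m$, $m\geq3$, carry the form $\ip uv=\sum u_i\bar v_i$. The
isotropic vectors are those of even weight. They give the Fischer space $\UU_m$
of $\SU_m(2)$, whose lines are spanned by $u$, $v$, $u+v$ with $\ip uv=1$. The
points of weight $2$ form the space $\MM_m$ of $3^{m-1}{:}W(A_{m-1})$, and
$\MM_3=\UU_3$ is the affine plane. Adding to $\MM_6$ the $81$ points with
$v_1\cdots v_6=1$ gives the space $\KK$ of the $126$ reflections of
${}^+\Omega_6^-(3)$; these are the roots of Mitchell's group modulo $2$, see
\cite{cs}.

Let $\Sigma$ be one of these spaces. A {\em cover} of $\Sigma$ is a finite
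Fischer space $D$ with $D/\tau=\Sigma$. Extend the form to $V=U\oplus R$, with
radical $R=\F_4^h$. The points of $V$ lying over $\Sigma$ form the {\em split}
cover $\Sigma[h]$. All other covers are called {\em exotic}.

\begin{thm}\label{main}
Let $D$ be a finite class of $3$-transpositions containing an affine plane.
Then $\LL\neq0$ if and only if $D$ is one of the following spaces.
\begin{enumerate}
\item The space of $3^n{:}W(X_n)$, where $X_n$ is $D_n$ $(n\geq4)$, $E_6$,
$E_7$ or $E_8$. Here $\LL$ is an $\F_2$-form of the simply connected Chevalley
algebra of type $X_n$.
\item The space on $117$ reflections of $\mathrm O_6^+(3)$, or on the $360$
transpositions of $\mathrm P\Omega_8^+(2){:}\mathrm{Sym}_3$. Here $\LL$ is the
$52$-dimensional algebra of type $F_4(2)$.
\item The space on the $351$ reflections of ${}^+\Omega_7^+(3)$, or that of
$\mathrm{Fi}_{22}$. Here $\LL=\OA$ has type ${}^2E_6(2)$.
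\item A split cover $\Sigma[h]$, $h\geq0$. Here $\LL$ is the span of the points
in the explicit Lie algebra of Section \ref{sec:lie}, and
\[\dim\LL=n^2+2\binom n3+\delta,\qquad n=m_0+h,\]
with $m_0$ and $\delta$ as follows.
\[\begin{array}{|c|c|c|c|c|c|}\hline
\Sigma&\MM_m&\UU_4&\UU_6&\UU_m\ (m=5,\ m\geq7)&\KK\\\hline
m_0&m&5&6&m&6\\
\delta&-1-2\binom m3&-15&2&0&-20\\\hline
\end{array}\]
\item An exotic cover of $\UU_m$, where $m\in\{3,5,7\}$, with parameters $h_1$,
$h_2$, $\kappa$ as defined at the end of Section \ref{sec:covers}. Here $\LL$
has an abelian ideal with quotient $\LL(\UU_m[h_1])$. The dimension of this
ideal is $12h_2+2\kappa$, $h_2^2+11h_2$ or $14$, for $m=3$, $5$ or $7$,
respectively.
\end{enumerate}
The nonzero Lie quotients of $\A$ are the quotients of $\LL$ by the
$G$-submodules of the image of $\V$. Only one of them, $\OA$, is simple.
\end{thm}

The unitary series deserves a separate statement.

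\begin{cor}\label{cor}
Let $m=5$ or $m\geq7$. Then $\LL(\UU_m)$ is the semidirect product of
$\su_m(2)$ with the Heisenberg algebra $\Lambda^3U\oplus\F_2$ defined by the
trace of the Hermitian form on $\Lambda^3U$.
\end{cor}

The list of spaces comes from \cite{chps} and the classification of Cuypers and
Hall \cite{ch}; what is new is the determination of $\LL$ and of the ideals.
For the four spaces in (b) and (c) we quote the dimension of $\LL$ computed in
\cite{chps}. No other machine computation is used. Since $3$-transposition
groups are locally finite \cite{ch}, the algebra $\LL$ of an infinite class is
a direct limit of algebras of finite classes.

Section \ref{sec:ideals} describes the ideals of $\A$. Section \ref{sec:lie}
constructs the Lie algebras that we need, and Section \ref{sec:covers} provides
coordinates for the exotic covers. In Section \ref{sec:poly} we compute the
dual space of $\LL$ for all covers. The proof of Theorem \ref{main} is finished
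in Section \ref{sec:proof}, and Section \ref{sec:values} lists some values.

\section{\boldmath Ideals of $3$-transposition algebras}\label{sec:ideals}

In this section $D$ is any class containing an affine plane. By
\cite[Lemma 2.3]{chps},
\begin{equation}\label{ad}
d*X=\form dXd+X+X^d\qquad(d\in D,\ X\in\A).
\end{equation}
It is deduced there that proper $G$-invariant ideals lie in $\V$. We show that
invariance is automatic.

\begin{lemma}\label{line}
An ideal $\I$ containing a line $\ell$ equals $\A$.
\end{lemma}

\begin{proof}
In a dual affine plane on $\ell$, the other three lines are
$\ell^x=\ell+x*\ell$ with $x\notin\ell$, so they lie in $\I$. In an affine
plane on $\ell$, let $\ell'$ and $\ell''$ be the parallels of $\ell$. For
$b\in\ell'$ we have $b*\ell=b+\ell+\ell''$. So $b+b'\in\I$ for distinct
$b,b'\in\ell'$, and $\ell'=b*(b+b')\in\I$. Likewise $\ell''\in\I$. Thus the six
points off $\ell$ lie in $\I$, and then so do all lines and points of the
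plane. By connectedness $\I$ contains all lines. Every point is in an affine
plane, so $\I=\A$.
\end{proof}

\begin{prop}\label{ideals}
The proper ideals of $\A$ are exactly the $G$-submodules of $\V$. In
particular, $\OA$ is simple, and $\LL\neq0$ if and only if all affine planes
lie in $\V$.
\end{prop}

\begin{proof}
Suppose that an ideal $\I$ contains an element $X$ with $\form dX=1$. By
\eqref{ad}, the ideal $\I+\I^d$ equals $\I+\F_2d$. It contains the lines on
$d$, so it is $\A$. As $d*d=0$, all products lie in $\I$, and $\I=\A$ by Lemma
\ref{line}. So proper ideals lie in $\V$. By \eqref{ad} again, a subspace of
$\V$ is an ideal if and only if it is $G$-invariant.
\end{proof}

\section{Lie algebras built from a unitary space}\label{sec:lie}

The algebras of this section are modeled on the familiar decompositions of
$E_6$ and $E_7$ into $\mathfrak{gl}_m$ and third and sixth exterior powers.

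Extend the standard basis of $U$ by a basis of $R$ to a basis $e_1,\dots,e_n$
of $V$. Let $u\otimes\bar v$ act on $V$ by $x\mapsto\ip xvu$, and multiply
tensors by $(u\otimes\bar v)(u'\otimes\bar v')=\ip{u'}v\,u\otimes\bar v'$. The
tensors $\sum a_{ij}e_i\otimes\bar e_j$ with $a_{ji}=\bar a_{ij}$ and
$\sum_{i\leq m}a_{ii}=0$ form a Lie algebra $\su(V)$ of dimension $n^2-1$ over
$\F_2$. It acts by derivations on the exterior algebras of $V$ and of $U=V/R$,
and this action is self-adjoint. Hence we can form the semidirect products
\[\h(V)=\su(V)\ltimes(\Lambda^3V\oplus\F_2\zeta),\qquad
\hat\h(V)=\su(V)\ltimes(\Lambda^3V\oplus\F_2\zeta\oplus\Lambda^6U).\]
Here $\zeta$ is central, and $\Lambda^6U$ commutes with itself and with
$\Lambda^3V$. For $X,Y\in\Lambda^3V$ we set $[X,Y]=\mathrm{Tr}\ip XY\,\zeta$,
and in $\hat\h(V)$ we add the image of $X\wedge Y$ in $\Lambda^6U$.

For $v\in V$ put
$c_k(v)=\sum_{i_1<\dots<i_k}v_{i_1}\cdots v_{i_k}\,
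e_{i_1}\wedge\dots\wedge e_{i_k}$. If $v\notin R$ is isotropic and its
$U$-component has weight $w$, put
\[\varepsilon(v)=1+w/2\bmod2,\qquad
\iota(v)=v\otimes\bar v+c_3(v)+\varepsilon(v)\zeta.\]
This depends only on the point spanned by $v$.

\begin{prop}\label{iota}
The map $\iota$ extends to a homomorphism $\A(\UU_m[h])\to\h(V)$.
\end{prop}

\begin{proof}
We must show that $[\iota(u),\iota(v)]$ is $0$ if $\ip uv=0$, and is
$\iota(u)+\iota(v)+\iota(u+v)$ if $\ip uv=1$. The components in $\su(V)$ agree,
since
$[u\otimes\bar u,v\otimes\bar v]=\ip vu\,u\otimes\bar v+\ip uv\,v\otimes\bar u$.

Put $y=\sum_{i\leq m}\bar u_i\bar v_ie_i$. Expanding, and using
$v_i^2=\bar v_i$, we get
\[(u\otimes\bar u)\,c_3(v)=\ip vu\,u\wedge c_2(v)+u\wedge y\wedge v.\]
The last term is symmetric in $u$ and $v$, so it cancels in the bracket. As
$c_3(u+v)=c_3(u)+c_3(v)+u\wedge c_2(v)+v\wedge c_2(u)$, the components in
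$\Lambda^3V$ agree.

Let $a_j$, for $j=0,1,2$, count the indices $i\leq m$ with
$u_i\bar v_i=\omega^j$. Then $\ip uv$ and $\ip{c_3(u)}{c_3(v)}$ are the
coefficients of $X$ and $X^3$ in
\[\prod_j(1+\omega^jX)^{a_j}=p(X)(1+bX+\cdots)^2,\]
where $p$ is squarefree and $b=\sum\lfloor a_j/2\rfloor\omega^j$. If
$\ip uv=0$, then $p$ is $1$ or $1+X^3$, and the coefficient of $X^3$ has trace
$0$. If $\ip uv=1$, then $a_1\equiv a_2\not\equiv a_0\pmod2$ and $p$ is $1+X$
or $1+X+X^2$. The coefficient of $X^3$ is then $b^2$, whose trace is
\[\lfloor a_1/2\rfloor+\lfloor a_2/2\rfloor\equiv1+a_0+(a_1+a_2)/2.\]
This equals $\varepsilon(u)+\varepsilon(v)+\varepsilon(u+v)$, because the
weight of $u+v$ is $2a_0+a_1+a_2$ less than the sum of the weights of $u$ and
$v$.
\end{proof}

For $u,v\in U$ write
\[P(x,y)=\prod_{i=1}^m(u_ix+v_iy)=\sum_kp_k(u,v)\,x^{m-k}y^k.\]
If $P\neq0$, its multiplicity at a point $(x:y)$ of the projective line over
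$\F_4$ is the number of zero coordinates of $xu+yv$. This number has the parity
of $m$ exactly when $xu+yv$ is isotropic. We call this the {\em parity rule}.

Now let $m=7$ and $R=0$. Identify $\Lambda^6U$ with $\F_4^7$, the $i$th basis
vector being the product of all $e_j$ with $j\neq i$. Let
$v^\#=(\bar v_1,\dots,\bar v_7)\in\Lambda^6U$. For isotropic $v\neq0$ and
$s\in\F_4$ put $\hat\iota(v,s)=\iota(v)+c_6(v)+sv^\#\in\hat\h(U)$.

\begin{prop}\label{seven}
The bracket $[\hat\iota(u,s),\hat\iota(v,t)]$ is $0$ if $\ip uv=0$. If
$\ip uv=1$, it equals
$\hat\iota(u,s)+\hat\iota(v,t)+\hat\iota(u+v,\,s+t+p_3(u,v))$.
\end{prop}

\begin{proof}
Only the component in $\Lambda^6U$ remains to be checked. Let $P_i$ be $P$ with
its $i$th factor omitted. The $i$th coordinate of $c_3(u)\wedge c_3(v)$ is the
coefficient of $x^3y^3$ in $P_i$. This is also the sum of the values of $P_i$
on the projective line. Moreover, $u\otimes\bar u$ maps $Y\in\Lambda^6U$ to
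$(\sum u_iY_i)u^\#$. So the component is $B+t\ip uvu^\#+s\ip vuv^\#$, where
\[B=\sum_wc_6(w)+p_6u^\#+p_1v^\#\]
and $w$ runs over $u$, $v$, $u+v$, $u+\omega v$, $u+\bar\omega v$.

Suppose $\ip uv=1$. By the parity rule,
$P=(x^2y+xy^2)(p_1x^4+p_3x^2y^2+p_6y^4)$. A nonisotropic $w$ has no zero
coordinate or at least two, so $c_6(w)=w_1\cdots w_7\,w^\#$. The last two
vectors $w$ therefore contribute
\[P(1,\omega)(u^\#+\bar\omega v^\#)+P(1,\bar\omega)(u^\#+\omega v^\#)
=(p_3+p_6)u^\#+(p_1+p_3)v^\#.\]
Thus $B=c_6(u)+c_6(v)+c_6(u+v)+p_3(u+v)^\#$, as required.

Suppose $\ip uv=0$. If the $i$th factor of $P$ is zero, then $P_j=0$ for
$j\neq i$, and $P_i$ is a square by the parity rule. So $B=0$. Otherwise
$P=(x^4y+xy^4)(p_1x^2+p_6y^2)$, and $P_i$ vanishes at all five points except
possibly $(v_i:u_i)$. Taking partial derivatives shows that
$(x^4y+xy^4)/(u_ix+v_iy)$ has the value $1$ at $(v_i,u_i)$. So
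$P_i(v_i,u_i)=p_1\bar v_i+p_6\bar u_i$, and again $B=0$.
\end{proof}

Setting the seventh coordinates equal to zero shows that, for $m=6$, the map
$\hat\iota(v)=\iota(v)+v_1\cdots v_6\,e_1\wedge\dots\wedge e_6$ defines a
homomorphism $\A(\UU_6[h])\to\hat\h(V)$.

For $m=4$ and $\ip uv=1$, the parity rule gives $P=(x^2+xy+y^2)l^2$ with $l$
linear. So $v_1v_2v_3v_4$ is additive on lines. Using it as an extra radical
coordinate, we embed $\UU_4[h]$ in $\UU_4[h+1]$.

The Lie algebra meant in Theorem \ref{main}(d) is $\h(V)$, with two
modifications. For $m=6$ we use $\hat\h(V)$ and $\hat\iota$, and for
$\Sigma=\UU_4$ we first enlarge $V$ by the extra coordinate. In all cases
$\dim V=m_0+h$.

\section{Fischer spaces covering a unitary space}\label{sec:covers}

The affine planes of $D$ lie in $\V(D)$ if and only if those of $D/\tau$ lie in
$\V(D/\tau)$. The spaces $D/\tau$ with this property are listed in
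\cite[Proposition 4.2]{chps}. The spaces with affine planes and nontrivial
$\tau$ are classified in \cite{ch}: they are the split examples in {\bf PR2},
{\bf PR6} and {\bf PR8}, and the exotic examples {\bf PR17--19}. See also
\cite[Theorem 5.3]{hs}. Together these results give the following.

\begin{thm}[\cite{ch,chps}]\label{class}
Let $D$ be finite with an affine plane. All its affine planes lie in $\V$ if
and only if $D$ is as in Theorem \ref{main}(a)--(c) or is a cover of $\MM_m$,
$\UU_m$ or $\KK$. Exotic covers occur only over $\UU_3$, $\UU_5$ and $\UU_7$.
\end{thm}

We derive coordinates for the covers of these three spaces. For any cover $D$,
let $\hat D$ be the set of pairs $(d,v)$, where $v\in U$ spans the image of
$d$. Scalars act on $v$. If $\ip uv=1$, put $(d,u)+(e,v)=(d^e,u+v)$.

\begin{prop}\label{coord}
Let $D$ be a cover of $\UU_m$, where $m\in\{3,5,7\}$. There is an $\F_4$-space
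$R$ such that $\hat D$ can be identified, compatibly with scalars, with the set
of pairs $(v,r)$, where $v\neq0$ is isotropic and $r\in R$, and
\[(u,r)+(v,r')=(u+v,\,r+r'+\gamma),\quad
\gamma=\begin{cases}
p_1(u,v)\mu(r,r')&(m=3),\\
p_3(u,v)\nu(r)+p_1(u,v)\nu(r')&(m=5),\\
p_3(u,v)r_0&(m=7).\end{cases}\]
Here $\mu\colon R\times R\to R$ is alternating and conjugate-linear in each
argument, with $\mu(\mu(R,R),R)=0$; the map $\nu\colon R\to R$ is
conjugate-linear, with $\nu^2=0$; and $r_0\in R$.
\end{prop}

We may assume $Z(G)=1$, and we let $G$ act on the left. Let $M$ be the group of
monomial matrices of determinant $1$, and $T$ its diagonal subgroup. Choose
points of $D$ over $e_1+e_2,\dots,e_{m-1}+e_m,e_m+\omega e_1$. They satisfy the
Coxeter relations of type $\tilde A_{m-1}$. The translation by a root becomes a
product of two collinear points, so it has order $3$. We thus get a
homomorphism $M\to G$, which sends the transvection of each vector $v$ of
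weight $2$ to a point $d_v$ over $v$.

\begin{proof}[Proof for $m=3$]
The points $d_v$ form an affine plane $\pi$. For $d\in D$, the products of two
points in the $\tau$-class of $d$ generate an elementary abelian group $N_d$.
The $N_d$ generate a normal $2$-subgroup $N$ whose orbits are the
$\tau$-classes \cite{ch}. So $N_d=[N,d]$ is normal in $N$, and
$N_{ede}\leq N_dN_e$. Hence $N=N_dN_eN_f$ for any triangle $d,e,f$ of $\pi$.
Now $[N_d,N_e]\leq N_d\cap N_e$ centralizes $N_d$ and $N_e$. The group
$[[N_d,N_e],N_f]\leq N_d\cap N_e\cap N_f$ centralizes three classes that
generate $G$, so it is trivial. Thus $N'\leq Z(N)$, and $N/N'$ and $N'$ are
elementary abelian.

Let $d,e\in\pi$ be distinct and $n\in C_N(de)$. The $2$-element $enen^{-1}$
commutes with $de$, and their product $d\cdot nen^{-1}$ has order $3$. So
$enen^{-1}=1$, that is,
\begin{equation}\label{cent}
C_N(de)\text{ centralizes the line through $d$ and $e$.}
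\end{equation}
Let $z\in M$ be the scalar $\omega$. By coprime action, $C_N(z)$ is generated
by the centralizers in it of the nontrivial elements of
$O_3(M)/\langle z\rangle\cong3^2$. By \eqref{cent}, each of these centralizes
three parallel lines. So $C_N(z)$ centralizes $\pi$. Since $N=[N,M]$, it lies
in $N'$, hence in $Z(G)=1$.

Let $N_i$ be the centralizer in $N$ of $\{t\in T\mid t_i=1\}$. Every element of
$N$ is uniquely a product of elements of $N_1$, $N_2$ and $N_3$. Make $N/N'$
and $N'$ into $\F_4$-spaces with $\bar\omega$ acting as $z$. The commutator map
is biadditive and commutes with $z$, so it is conjugate-linear in each
argument. As $t\in T$ acts on $N_i$ as $\bar t_i$, we get $[N_1,N_2]\leq N_3$.
Let $n\in N_1$, $d=d_{e_1+e_2}$ and $n'=dnd\in N_2$. Since $n'^{-1}n\in N_d$,
we have $n'^{-2}n^2[n,n']=1$. The three factors lie in different $N_i$, so
$n^2=[n,n']=1$.

Thus $R=N_1$ is an $\F_4$-space. By \eqref{cent}, $N_k$ centralizes $d_v$
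whenever $v_k=0$. So the permutation matrices give compatible isomorphisms
$n_i\colon R\to N_i$. Now $[n_i(y),n_j(y')]=n_k(\mu(y,y'))$, for
$\{i,j,k\}=\{1,2,3\}$, defines a map $\mu$ with the stated properties.

For $v=e_i+\lambda e_j$, the point $d_v$ is centralized by $N_k$ and by all
$n_i(\lambda y)n_j(y)$, but by no nontrivial element of $N_i$. So we get
well-defined coordinates by letting $(v,v_iy)$ be the image of $d_v$ under
$n_i(y)$, whenever $v_i\neq0$. The element $n_k(y)$ maps $(v,r)$ to
$(v,r+v_ky)$ if $v_k\neq0$, and to $(v,r+v_iv_j\mu(y,r))$ otherwise. Apply
$n_3(y_3)$, $n_2(y_2)$, $n_1(y_1)$ to $\pi$ in turn. After adding
$\mu(y_2,y_3)$ to $y_1$ and $\mu(y_1,y_2)$ to $y_3$, the resulting affine plane
consists of the points
\begin{equation}\label{planes}
\bigl(e_i+\lambda e_{i+1},\ y_i+\lambda y_{i+1}+\mu(y_{i+1},y_{i+2})\bigr),
\qquad i\in\mathbb Z/3,\ \lambda\in\F_4^*.
\end{equation}
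Any triangle of pairwise collinear points over a triangle of $\UU_3$ lies in
such a plane: choose the $y_i$ modulo the span of the values of $\mu$, and then
correct them. So these are all the affine planes.

On the three lines inside coordinate hyperplanes, the second entry of
\eqref{planes} is additive, and $p_1=0$. Every other line has $u=(a,b,0)$ and
$v=(a,0,c)$, with $p_1=abc$. Its three second entries add up to
\[a\mu(y_2,y_3)+b\mu(y_3,y_1)+c\mu(y_1,y_2)=abc\,\mu(ay_1+by_2,\,ay_1+cy_3).\]
This proves the addition rule.
\end{proof}

These coordinates are natural in the following sense. Consider a map between
two such spaces $\hat D$ that respects scalars, addition and the pairs $(v,0)$,
and lies over a monomial matrix $g$. Since $(u,r)+(v,0)=(u+v,r)$, its effect on
$r$ does not depend on $v$. By the addition rule, it therefore has the form
\begin{equation}\label{nat}
(v,r)\mapsto(gv,Ar),\quad A\text{ linear},\quad
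A\mu(r,r')=\det(g)\,\mu'(Ar,Ar').
\end{equation}

\begin{proof}[Proof for $m=5,7$]
The stabilizer in $M$ of an isotropic vector $v$ is generated by transvections
of vectors of weight $2$ perpendicular to $v$. So it fixes all points of $D$
over $v$.

Let $L$ be spanned by $e_4+e_5$ and, if $m=7$, by $e_6+e_7$. The points over
$L^\perp\setminus L$ form a cover $D_L$ of $\UU_3$. Give it coordinates, with
data $R_L$ and $\mu_L$, based on the points $d_v$ with
$v\in\langle e_1,e_2,e_3\rangle$. By \eqref{nat}, the projection to $\UU_m$
induces a linear surjection $R_L\to L$ whose kernel $R$ contains the values of
$\mu_L$.

Each $g$ in the stabilizer $M_L$ of $L$ induces a linear map $A_g$ on $R_L$.
The base points $d_v$ induce the identity. Modulo these we may assume that $g$
fixes $e_1$ and $e_2$. Then $g$ fixes the points over $e_1+e_2$, so $A_g$ is
trivial on $R$. An element $(t_1,t_2,t_3,a,a,b,b)$ of $T\cap M_L$ acts on $L$
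with the nontrivial characters $a$ and $b$; omit $b$ if $m=5$. Hence
$R_L=L\oplus R$ as an $M_L$-module.

By \eqref{nat}, $\mu_L$ vanishes on a pair of eigenvectors unless the product
of their characters is $t_1t_2t_3$, which equals $a$ for $m=5$ and $ab$ for
$m=7$. So, with $\alpha$ and $\beta$ denoting coordinates on $L$,
\begin{equation}\label{muL}
\mu_L=\bar\alpha'\nu(r)+\bar\alpha\nu(r')\quad(m=5),\qquad
\mu_L=(\bar\alpha\bar\beta'+\bar\alpha'\bar\beta)r_0\quad(m=7),
\end{equation}
and $\nu^2=0$. On a line of $L^\perp$ the first three factors of $P$ multiply
to a multiple of $x^2y+xy^2$, and the others to
$\bar\alpha x^2+\bar\alpha'y^2$ and $\bar\beta x^2+\bar\beta'y^2$. So
\eqref{muL} gives the stated addition rule on $D_L$.

Extend the coordinates to $D$ by $g(v,r)=(gv,r)$ for $g\in M$. This is well
defined, by our first remark and because $M_L$ is transitive on the isotropic
vectors of each weight in $L^\perp\setminus L$. Finally, consider any line of
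$\UU_m$. Discard pairs of proportional factors of $P$ as long as possible. By
the parity rule exactly three factors remain, one of which may be zero. So $M$
moves the line into $L^\perp$. As the $p_k$ are $M$-invariant, the rule holds
on all lines.
\end{proof}

Let $R_2$ be the span of the values of $\mu$, of $\nu$, or of $r_0$. Choose a
complement $R_1$, and put $h_i=\dim R_i$. If $h_2=0$, the cover is split. In
general $\gamma$ does not depend on the components in $R_2$, and forgetting
them maps $D$ onto $\UU_m[h_1]$. For $m=3$, let $\kappa$ be the dimension of
the space of conjugate-linear maps $g\colon R_1\to R_2^*$ that satisfy
\begin{equation}\label{kappa}
\sum_{i\in\mathbb Z/3}g(y_i)\cdot\mu(y_{i+1},y_{i+2})=0
\qquad(y_1,y_2,y_3\in R_1).
\end{equation}

\section{Functions that are polynomial on affine planes}\label{sec:poly}

Let $D$ be a cover of $\MM_m$, $\UU_m$ or $\KK$. Each affine plane of $D$ lies
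over the nine isotropic points of a nondegenerate $3$-space. For $0\leq k\leq3$,
let $F_k(D)$ be the space of functions $\hat D\to\F_4$ that agree on every
affine plane with a form of degree $k$ on that $3$-space. Every line lies in an
affine plane, so $F_0(D)$ consists of the constants.

Let $u_1,u_2,u_3$ be an orthonormal basis of such a $3$-space, with coordinates
$x_i$. The nine points are spanned by the vectors $u_i+\lambda u_j$. For fixed
$i$ and $j$, a function $f$ that is homogeneous of degree $1$, $2$ or $3$ is a
unique combination of
\[x_i,\ x_j,\ \bar x_i\bar x_j,\qquad\text{of}\quad
\bar x_i,\ \bar x_j,\ x_ix_j,\qquad\text{or of}\quad
1,\ x_i\bar x_j,\ \bar x_ix_j,\]
respectively. The first coefficient is
$f[u_i,u_j]=\sum_{\lambda\neq0}f(u_i+\lambda u_j)$. It follows that the forms
of degree $0,1,2,3$ give spaces of functions of dimension $1,3,6,8$. Linear and
quadratic forms satisfy $f[u_1,u_2]=f[u_1,u_3]$. The cubic forms are spanned by
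the $x_i\bar x_j$, and are characterized by
\begin{equation}\label{sum}
f[u_1,u_2]+f[u_1,u_3]+f[u_2,u_3]=0.
\end{equation}
Hence, under summation over the nine points, the forms of degrees $k$ and $3-k$
are each other's annihilators. (This is an instance of the Cayley--Bacharach
theorem.) Moreover,
\[F_3(D)=\mathrm{Hom}_{\F_2}(\LL(D),\F_4).\]

\begin{prop}\label{split}
Let $D=\Sigma[h]$, and let $V$, of dimension $n=m_0+h$, be as at the end of
Section \ref{sec:lie}. Then $F_1(D)$ and $F_2(D)$ are the spaces of linear and
quadratic forms on $V$, of dimensions $n$ and $\binom{n+1}2$. The space
$F_3(D)$ has dimension $n^2+2\binom n3+\delta$. It is spanned by the coordinate
functions of $\iota$ (of $\hat\iota$ if $m=6$) and their conjugates.
\end{prop}

All the functions named belong to the $F_k(D)$ by Section \ref{sec:lie}. The
point is to show that there are no others.

\begin{proof}[Proof for $h=0$]
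On $\MM_m$, expand $f$ on each pair $\{i,j\}$ of coordinates as above, and use
the coordinate planes. For $k=1,2$ the coefficient of $x_i^k$ does not depend
on $j$, and for $k=1$ there is no term $\bar x_i\bar x_j$. For $k=3$ the
constant terms satisfy $c_{ij}+c_{jl}+c_{il}=0$, so $c_{ij}=c_i+c_j$. Thus
$F_k(\MM_m)$ consists of forms, and has dimension $m$, $\binom{m+1}2$ or
$m^2-1$.

It remains to find the space $F_k^0$ of members of $F_k(\Sigma)$ that vanish on
$\MM_m$. It is spanned by eigenvectors of the diagonal group, which we restrict
to determinant $1$ if $\Sigma=\KK$. An eigenvector has the form
$f(v)=c_S\prod_{i\in S}v_i^{\chi_i}$, where $S$ is the support of $v$ and
$\chi\in\F_3^m$ satisfies $\sum\chi_i=k$. Here $c_S=0$ unless $|S|\geq4$ and
$S$ contains the support of $\chi$. Write $1_S$ for the indicator vector of
$S$.

{\em Case 1: $\Sigma=\UU_m$, $m\geq5$.} Let $k=3$. Suppose first that
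$\chi_1=1$ and $\chi_2=2$. Given $S\ni1,2$, put $w=1_{S\setminus\{1,2\}}$,
$u_1=e_1+w$ and $u_2=e_2+w$. As $m\geq5$, there is a nonisotropic $u_3$
perpendicular to $e_1$, $e_2$ and $w$. The last two terms of \eqref{sum}
vanish, and the first is $(\omega^2+\omega)c_S$. So $f=0$. Up to conjugation we
may therefore assume that $\chi=1_I$, with $|I|$ divisible by $3$.

Let $|S|\geq6$, and exclude the case $S=I$, $|I|=6$. Then $S$ is a disjoint
union $S_1\cup S_2$, where $|S_2|\geq5$ and $S_1$ is either one index outside
$I$ or three indices in $I$. Take $u_1=1_{S_1}$, $u_2=1_{S_2}$, and let $u_3$
have the entries $1,\omega,\bar\omega$ at three places of $S_2$ and zeros
elsewhere. Then \eqref{sum} expresses $c_S$ by values of $f$ on vectors of
smaller weight. So $f$ is determined by the $c_S$ with $|S|=4$, together with
$c_I$ if $|I|=6$. In particular, $f=0$ if $|I|>6$.

If $|I|=6$ and $m\geq7$, take for $u_1$ and $u_2$ the indicators of two halves
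of $I$, and $u_3=e_j$ with $j\notin I$. This gives $c_I=0$. If $|I|\leq3$, take
$u_1=1_J$ for a $3$-set $J\supseteq I$, and $u_2=e_i$, $u_3=e_j$. This gives
$c_{J\cup\{i\}}=c_{J\cup\{j\}}$, so all $c_S$ with $S\supseteq I$ and $|S|=4$
are equal. Hence $F_3^0$ has a basis consisting of $\varepsilon$, the
$x_ix_jx_l$ with $i<j<l$, their conjugates, and, if $m=6$, the product
$x_1\cdots x_6$ and its conjugate.

Now let $f\in F_2^0$ be an eigenvector with $c_S\neq0$. For $i\in S$, the
function $x_if$ is a nonzero eigenvector in $F_3^0$ that vanishes wherever
$x_i$ does. By the basis just found, its character $\chi+1_{\{i\}}$ is nonzero
at $i$. So $\chi$ has no entry $2$, and hence has at least two entries $1$.
Taking for $i$ one of these gives a character with both values $1$ and $2$,
which is impossible. So $F_2^0=0$. As $x_iF_1^0\subseteq F_2^0$, also
$F_1^0=0$.

{\em Case 2: $\Sigma=\UU_4$ or $\KK$.} The vectors outside $\MM_m$ form one
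regular orbit of the torus, so each character occurs at most once in $F_k^0$.
For $\KK$, characters are taken modulo constant vectors. Let $k=3$, and suppose
that $\chi$ takes all three values, say $(\chi_1,\chi_2,\chi_3)=(0,1,2)$. Apply
\eqref{sum} to $1_{\{4,\dots,m\}}$, $(1,\omega,\bar\omega,0,\dots)$ and
$(1,\bar\omega,\omega,0,\dots)$. We get $(\bar\omega+\omega)c_S=0$, so $f=0$.

For $\KK$ this leaves $21$ characters, those of $x_1\cdots x_6$ and the
$x_ix_jx_l$. For $\UU_4$ it leaves $15$. With $x_5=x_1x_2x_3x_4$, they are
those of $x_5\bar x_5$, $x_5\bar x_i$, $\bar x_5x_i$ and $x_5x_ix_j$. So $F_3$
has dimension $56$ and $30$, respectively.

If $\chi$ occurs in $F_2^0$, then $\chi+1_{\{i\}}$ takes at most two values for
every $i$. This forces $\chi$ to be constant, or constant plus $1_{\{j\}}$ for
some $j$. As $\sum\chi_i=2$, there is no solution for $m=6$. For $m=4$ we get
only the characters of $x_5^2$ and $x_5x_j$. These have no zero entry, so
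multiplying by the $x_i$ once more shows that $F_1^0$ is spanned by $x_5$ for
$\UU_4$, and is zero for $\KK$.
\end{proof}

To pass to covers, let $s$ be a coordinate on $R$ in the split case, or on
$R_2$ in the exotic case. By the addition rule, adding a linear form to the
$s$-coordinate of an affine plane gives another affine plane. Every function on
$\hat D$ can be written as $f=f_0+sf_1+\bar sf_2+s\bar sf_3$, with the $f_i$
independent of $s$. Put $\partial f=f_1+\bar sf_3$ and
$\bar\partial f=f_2+sf_3$.

\begin{lemma}\label{der}
If $f\in F_k(D)$ and $k\geq1$, then $\partial f\in F_{k-1}(D)$. Moreover,
$\bar\partial f$ is zero for $k=1$, is constant for $k=2$, and is the conjugate
of a member of $F_2(D)$ for $k=3$.
\end{lemma}

\begin{proof}
Fix an affine plane, and add $t\psi$ to $s$, where $t\in\F_4$ and $\psi$ is
linear. Then $f$ becomes
$f+t\psi\,\partial f+\bar t\bar\psi\,\bar\partial f+t\bar t\psi\bar\psi f_3$.
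So $\psi\,\partial f$ and $\bar\psi\,\bar\partial f$ are forms of degree $k$ on
the plane, for every $\psi$. Thus $\partial f$ annihilates the forms of degree
$4-k$, and so is a form of degree $k-1$. If $k=2$, then $\bar\partial f$
annihilates all $\bar\psi\psi'$, so it is constant. If $k=1$, it follows that
$\psi\,\bar\partial f$ is constant on the plane for all $\psi$. It is zero,
because $\psi$ vanishes at some point. For $k=3$, apply the first claim to
$\bar f\in F_3(D)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split} for $h>0$]
Let $F_k'=F_k(\Sigma[h-1])$, and let $s\in F_1(D)$ be the last coordinate of
$R$. Lemma \ref{der} gives in turn
\[F_1=F_1'\oplus\F_4s,\qquad F_2=F_2'\oplus sF_1'\oplus\F_4\bar s,\qquad
F_3=F_3'\oplus sF_2'\oplus\overline{sF_2'}\oplus\F_4s\bar s.\]
The new members of $F_3$ are spanned by cubic forms on $V$ and their
conjugates, hence by coordinates of $\iota$ and their conjugates. As $n-1$
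increases to $n$, both $\dim F_3$ and $n^2+2\binom n3$ increase by $n(n-1)+1$.
We finish by induction.
\end{proof}

\begin{prop}\label{exotic}
Let $D$ be as in Proposition \ref{coord}, with $h_2>0$, and let
$D_1=\UU_m[h_1]$. Then the members of $F_3(D)$ are affine over $\F_2$ in the
$R_2$-coordinate, and
\[\tfrac12\bigl(\dim F_3(D)-\dim F_3(D_1)\bigr)=\begin{cases}
6h_2+\kappa&(m=3),\\
5h_2+\binom{h_2+1}2&(m=5),\\
7&(m=7).\end{cases}\]
\end{prop}

\begin{proof}
Write elements of $\hat D$ as $(v,s)$, with $v\in V=U\oplus R_1$ and
$s\in R_2$. We first show that $F_k(D)=F_k(D_1)$ for $k=1$, and then for $k=2$.
It suffices to treat $m=3$, since for $m=5,7$ each point lies in an
$M$-conjugate of $D_L$, and the values of $\mu_L$ span $R_2$. By Lemma
\ref{der} and induction, $f\in F_k(D)$ has the form
$f_0(v)+l(v)\cdot s+\overline{c\cdot s}$, where $l\colon V\to R_2^*$ has degree
$k-1$ and $c\in R_2^*$. Apply $f[e_1,e_2]=f[e_1,e_3]$ to the planes
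\eqref{planes} with $y_i\in R_1$. We find that
\[l(e_1+y_1)\cdot\mu(y_2,y_3)+\overline{c\cdot\mu(y_2,y_3)}\]
is the sum of a function of $(y_1,y_2)$ and a function of $(y_1,y_3)$. Being
biadditive in $(y_2,y_3)$, it is zero. Scaling $y_2$ separates the two terms,
so $c=0$ and $l(e_1+y_1)=0$. By cyclic symmetry, $l=0$.

By Lemma \ref{der}, each $f\in F_3(D)$ now has the form
\[f=f_0(v)+g(v)\cdot s+\overline{g'(v)\cdot s},\]
with quadratic maps $g,g'\colon V\to R_2^*$. We show that the pairs $(g,g')$
which occur form a space $K\times K$, and we find $K$. Let $B$ be the polar
form of $g$.

Let $m=3$. Summing $f$ over the plane \eqref{planes}, with $y_i\in R_1$, gives
\begin{equation}\label{total}
\sum_i\bigl(g(e_i)+B(e_i,y_i)+g(y_i)\bigr)\cdot\mu(y_{i+1},y_{i+2}),
\end{equation}
plus the conjugate of the same expression for $g'$, plus functions of only two
of the $y_i$. Decompose this sum under independent scalings of $y_1,y_2,y_3$.
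The terms with $B$ have as characters the three permutations of $(1,2,2)$, and
those with $g(y_i)$ have $(2,2,2)$. The corresponding terms for $g'$ have the
negatives of these. All other characters present have a zero entry. Hence
$B(U,R_1)=0$, and $g$ satisfies \eqref{kappa}. Two of the terms of
\eqref{kappa} are additive in $y_1$, so the third is too, and $B(R_1,R_1)=0$.
Thus $g$, and likewise $g'$, lies in the space $K$ of quadratic maps that
satisfy $B(V,R_1)=0$ and \eqref{kappa}. Its dimension is $6h_2+\kappa$.

Conversely, let $g\in K$. Choose the conjugate $q\colon R_1\to R_2$ of a
quadratic map so that $q(y+y')=q(y)+q(y')+\mu(y,y')$. For $w\in U$ and
$y\in R_1$ put
\[f_0(w+y)=\sum_iw_{i+1}w_{i+2}\,g(e_i)\cdot q(y).\]
Since $\sum_\lambda\lambda q(y+\lambda y')=\mu(y,y')$, the sum of $f_0$ over
the plane cancels \eqref{total}. Adding a linear map to $s$ changes
$g(v)\cdot s$ by a cubic form. So $f_0+g\cdot s$ sums to zero on every plane,
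and so does its conjugate.

Let $m=5$ or $7$, and apply these conditions to all $M$-conjugates of $D_L$.
They give $B(V,R_1)=0$, and $B(e_i+\lambda e_j,e_l)=0$ for all distinct $i,j,l$
and $\lambda\neq0$. So $B=0$ and $g$ is conjugate-linear. Now use \eqref{kappa}
for the map $\mu_L$ of \eqref{muL}.

For $m=7$, the triple $r$, $e_4+e_5$, $e_6+e_7$ gives $g(R_1)=0$. This leaves
seven dimensions. They all occur: by Proposition \ref{seven}, the functions
$\bar x_is+\prod_{j\neq i}x_j$ lie in $F_3(D)$, where $s$ is the coefficient of
$r_0$.

For $m=5$, the triple $r$, $r'$, $e_4+e_5$ shows that $g(r)\cdot\nu(r')$ is
symmetric in $r$ and $r'$. This is a form on $R_1/\ker\nu$, and it determines
$g$ on $R_1$. So at most $5h_2+\binom{h_2+1}2$ dimensions remain. For
$\sigma\in R_2^*$ define $c\in R_1^*$ by $\bar c=\sigma\circ\nu$. The map
\[(w+r,s)\mapsto\bigl((w,c(r),c(r)),\ \sigma\cdot s\bigr)\in\F_4^7\times\F_4\]
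preserves the Hermitian form and carries $\sigma\cdot\gamma$ to $p_3$. By
Proposition \ref{seven}, $g=\bar x_i\sigma$ and $g=\bar c\sigma$ both occur,
with $g'=0$. The latter gives the form $\bar c(r)\bar c(r')$, and such forms
span the symmetric ones. So the bound is attained. In both cases conjugation
supplies the pairs $(0,g')$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The list of spaces and the last two assertions of the theorem follow from
Proposition \ref{ideals} and Theorem \ref{class}. We identify $\LL$ case by
case.

In case (a), let $\Phi$ be the root system. By \cite[Section 3]{chps}, $\A$
maps onto an $\F_2$-form of the simply connected Chevalley algebra, of
dimension $|\Phi|+n$. The points of $D$ are partitioned into lines
$\ell_\alpha$, one for each positive root, and
$\ell_\alpha+\ell_\beta+\ell_{\alpha+\beta}$ is an affine plane whenever
$\alpha+\beta$ is a root. So the $\ell_\alpha$ span a subspace of $\LL$ of
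dimension at most $n$, and $\dim\LL\leq|\Phi|+n$.

By the tables in \cite[Section 6]{chps}, $\dim\LL$ is $52$ in case (b) and $78$
in case (c). Together with \cite[Theorem 1.1]{chps}, this settles (c).

In case (b), let $\mathfrak f$ be the Chevalley algebra of type $F_4$ over
$\F_2$, and $\mathfrak i$ its $26$-dimensional short root ideal. As in
\cite[Section 5]{chps}, $G$ embeds in $F_4(2)$ with $D$ consisting of long root
elements. This gives a homomorphism $\LL\to\mathfrak f$ whose image maps onto
$\mathfrak f/\mathfrak i\cong\OA$. The $G$-module $\mathfrak i$ is irreducible.
Indeed, $\mathrm{PSL}_4(3)$ has no nontrivial representation of degree less
than $26$ in characteristic $2$ \cite{ls}, while $\mathrm P\Omega_8^+(2)$ is
the short root subgroup of type $D_4$, with $\mathfrak i$ as its simple adjoint
module. Take two lines of $D$ that commute elementwise. They lie in commuting
long root subgroups $\mathrm{SL}_2$. Up to conjugacy in the algebraic group,
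their images are therefore the coroot elements of $\epsilon_1+\epsilon_2$ and
$\epsilon_1-\epsilon_2$. The sum of these is the coroot element of the short
root $\epsilon_1$, a nonzero element of $\mathfrak i$. So the homomorphism is
onto, and it is an isomorphism by dimension.

In case (d), Proposition \ref{split} gives the dimension. It also shows that
every linear function on $\LL$ factors through $\iota$, or through $\hat\iota$
if $m=6$. So this homomorphism is injective. For $\Sigma=\UU_m$ with $m\geq5$
the dimensions show that it is also onto, which proves Corollary \ref{cor}.

In case (e), Proposition \ref{exotic} gives the dimension of the kernel of
$\LL(D)\to\LL(D_1)$. The kernel is spanned by the elements $(u,s)+(u,s')$. The
product of two of them is zero, or is a sum of four points $(u+v,s_i)$ with
$s_1+s_2+s_3+s_4=0$. Every member of $F_3(D)$ is affine in $s$, so it vanishes
on such a sum. Hence the kernel is abelian. This proves the theorem.\qed

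\section{Some numerical values}\label{sec:values}

For $\UU_3,\dots,\UU_{10}$ the theorem gives the dimensions $8$, $30$, $45$,
$78$, $119$, $176$, $249$, $340$, and for $\KK$ it gives $56$. These agree with
the computations in \cite{chps}. The table shows some small spaces with
nontrivial $\tau$.

\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Space $D$&$|D|$&$\dim\LL$&$\dim\OA$\\
\hline
$\UU_3[1]$&36&21&8\\
$\MM_4[1]$&72&36&14\\
$\UU_4[1]$&180&61&14\\
$\KK[1]$&504&99&34\\
$\UU_5[1]$&660&76&24\\
exotic over $\UU_3$, $(h_1,h_2)=(2,1)$&576&58&8\\
exotic over $\UU_5$, $(h_1,h_2)=(1,1)$&2640&88&24\\
exotic over $\UU_7$, $(h_1,h_2)=(0,1)$&10836&133&48\\
\hline
\end{tabular}
\end{center}

In the last row $\LL$ is the whole algebra $\hat\h(\F_4^7)$. The split cover
$\UU_7[1]$ has the same collinearity graph, but its largest Lie quotient has
dimension $176$.

\end{document}
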